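\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}

\title{A Short Proof of the $(4+\eps)$-Approximation for\\ Node-Weighted $k$-MST on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Byrka, Lewandowski and Spoerhase showed that node-weighted $k$-MST has a
$(4+\eps)$-approximation on planar graphs. The core of their proof is a
recursive procedure for merging two trees. We replace it by a single averaging
argument: make the larger tree shallow, list its vertices in preorder, and take
a random interval. Our only external tool is the LMP $3$-approximation for the
prize-collecting problem. The original proof adapts that algorithm, whereas we
call it unchanged. The same proof covers the quota version and gives the factor
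$(4/3+\eps)\rho$ on every graph class with an LMP $\rho$-approximation.

In a separate section, which the short proof does not use, we add planar
separators and lower the factor on planar graphs to $3+\eps$.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph with $n$ vertices and a root $r$, in which every vertex
$v$ has a cost $c(v)$ and a profit $p(v)$. After scaling, these are non-negative
integers. We call a vertex set $T$ a \emph{tree} if $r\in T$ and $G[T]$ is
connected. Given a quota $k$, a tree is \emph{feasible} if $p(T)\geq k$. The
\emph{quota problem} asks for a feasible tree of minimum cost, and $\opt$ denotes
this cost.

Node-weighted $k$-MST (NW-$k$-MST) is the case $p\equiv1$. Surplus vertices can
then be removed leaf by leaf, and the unrooted problem is solved by trying all
roots. A graph search settles the instances that are infeasible or have
$\opt=0$, so we assume $1\leq\opt<\infty$.

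\subsection{Related work}
\subsubsection{Edge-weighted $k$-MST}
Garg's $5$-approximation~\cite{Garg}, as explained by Chudak et al.~\cite{CRW},
uses Lagrangian relaxation to find one tree that is too small and one that is too
large. It completes the first with a cheap segment of a tour around the second.
Arora and Karakostas~\cite{AK} made connections cheap by guessing a few vertices
of the optimum. Recently, Gholami et al.~\cite{GHJMY} obtained a factor below
$2$. One of their steps cuts a tree into small pieces and links each piece to the
guessed vertices, at the same two scales that we use.

\subsubsection{Prize-collecting Steiner tree}
A \emph{Lagrangian multiplier preserving (LMP) $\rho$-approximation} for a graph
class, where $\rho\geq1$, is a polynomial-time algorithm with the following
guarantee. Given a rooted graph of the class with non-negative rational node
costs $c$ and penalties $\pi$, it returns a tree $T$ such that
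\begin{equation}\label{e:lmp}
  c(T)+\rho\,\pi(V\setminus T)\leq\rho\bigl(c(S)+\pi(V\setminus S)\bigr)
  \qquad\text{for every tree } S.
\end{equation}

\begin{theorem}[Byrka, Lewandowski and Moldenhauer {\cite[Theorem~1]{BLM}}]
\label{t:lmp}
Planar graphs have an LMP $3$-approximation.\footnote{In~\cite{BLM} the root is
free. Adding $c(r)$ to the left side of~(\ref{e:lmp}) and $3c(r)$ to the right
side gives the form used here.}
\end{theorem}

\subsubsection{Node-weighted $k$-MST}
From this algorithm Byrka, Lewandowski and Spoerhase~\cite{BLS} derived the
result that we reprove. Their merging step extends a procedure of
Sadeghian~\cite{Sad}. It deletes and contracts parts of the larger tree until a
star remains, takes the leaves in order of size, and recurses into the last one.
The factor $4/3$ then comes from a max-min estimate that K\"onemann et
al.~\cite{KPS} proved for partial cover.

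\subsection{Our result and techniques}
We give a short proof of the main result of~\cite{BLS}, including its extensions
to quotas and to other graph classes.

\begin{theorem}\label{t:main}
On every graph class with an LMP $\rho$-approximation, and for every fixed
$\eps>0$, the quota problem has a polynomial-time
$(4/3+\eps)\rho$-approximation. In particular, NW-$k$-MST and the quota problem
have a $(4+\eps)$-approximation on planar graphs.
\end{theorem}

We keep the three stages of~\cite{BLS}:
\begin{enumerate}
\item guess a small set $W$ and delete all vertices far from it
      (Section~\ref{s:prune});
\item find an infeasible tree $T_1$ and a feasible tree $T_2$ by bisection
      (Section~\ref{s:lagrange});
\item complete $T_1$ with a part of $T_2$ (Section~\ref{s:merge}).
\end{enumerate}

The main simplification is in the third stage. A tour around $T_2$ is of no use
with node weights, since it may pass an expensive vertex many times. A preorder
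lists each vertex once, and an interval of it becomes connected when we add
\emph{one} path to the root. It therefore suffices to make all such paths cheap.
We do this by adding a few shortcuts, an idea taken from shallow-light
trees~\cite{ABP,KRY}, and the lemma that provides $W$ also tells us where to put
them. No stars or recursion are needed, and profits require no separate
reduction.

The remaining steps also become shorter. We force $W$ into the trees by large
penalties, so the proof contains no linear program and no moat growing. The
estimate from~\cite{KPS} is replaced by $1-\alpha+\alpha^2\geq3/4$.

The proof of Theorem~\ref{t:main} ends with Section~\ref{s:lagrange}.
Section~\ref{s:three} is a supplement on the question, raised in~\cite{BLS}, of
using planarity to get below $4$. Throughout, $0<\eps<1$ is rational.

\section{Pruning the Instance}\label{s:prune}
For $A\subseteq H\subseteq V$, we say that $H$ has \emph{radius $D$ around $A$}
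if every vertex of $H$ is reached from $A$ by a path in $G[H]$ whose vertices
outside $A$ cost at most $D$ in total. We use the following folklore way of
cutting a tree. A variant is Lemma~1 of~\cite{BLS}.

\begin{lemma}\label{l:cut}
Given a tree $T$ and $\Delta\geq0$, we can find in polynomial time a set
$X\subseteq T$ with $r\in X$ and $(|X|-1)\Delta\leq c(T)$, and a partition of
$T\setminus X$ into connected \emph{pieces}, each adjacent to $X$ and of cost at
most $\Delta$. In particular, $T$ has radius $\Delta$ around $X$.
\end{lemma}
\begin{proof}
Root a spanning tree of $G[T]$ at $r$ and start with $X=\{r\}$. While the subtree
of some vertex $u\neq r$ costs more than $\Delta$, take a deepest such $u$. Add
$u$ to $X$, declare the subtrees of its children to be pieces, and delete the
subtree of $u$. At the end, declare the subtrees of the remaining children of $r$
to be pieces. The $|X|-1$ deleted subtrees are disjoint and each costs more
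than~$\Delta$.\qed
\end{proof}

Fix an optimum tree $T^*$. Lemma~\ref{l:cut} with $\Delta=\eps^2\opt$ gives a set
$W\subseteq T^*$, the \emph{skeleton}, with $r\in W$ and $|W|\leq1+1/\eps^2$. Let
$d(v)$ be the least cost of a path in $G$ from $W$ to $v$, not counting the
vertices of $W$, and let $R=\max_{v\in T^*}d(v)$.

We guess $W$ and a vertex attaining $R$, and delete every vertex $v$ with
$d(v)>R$. The tree $T^*$ survives, and so does a cheapest path from $W$ to each
surviving vertex. From now on $G=(V,E)$ denotes the pruned graph. Thus
\begin{equation}\label{e:pruned}
  G\text{ is connected},\qquad
  V\text{ has radius $R$ around }W,\qquad
  R\leq\eps^2\opt .
\end{equation}

Guessing means that we try all $n^{O(1/\eps^2)}$ choices and keep the cheapest
result. We skip a choice if the pruned graph is disconnected or has profit less
than $k$. For every other choice the steps below return a feasible tree in
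polynomial time, so we only need to bound the cost for the correct one.

\section{The $(4+\eps)$-Approximation Algorithm}\label{s:merge}
We start from the usual pair of trees, which is constructed in
Section~\ref{s:lagrange}.

\begin{lemma}\label{l:two}
In polynomial time we can find either a feasible tree of cost at most
$\rho\,\opt$, or trees $T_1,T_2\supseteq W$ with $p(T_1)<k\leq p(T_2)$ and
\[
  B:=(1-\alpha)\,c(T_1)+\alpha\,c(T_2)\leq(1+\eps)\rho\,\opt,
\]
where $\alpha\in(0,1]$ is defined by $(1-\alpha)\,p(T_1)+\alpha\,p(T_2)=k$.
\end{lemma}

In the first case we are done. In the second we have to add profit to $T_1$. The
next lemma shows that any amount of profit can be bought at the average price,
plus the cost of one path.

\begin{lemma}\label{l:interval}
Let $H$ have radius $D$ around a tree $A$, and let $0<q\leq p(H\setminus A)$. In
polynomial time we can find a tree $S$ with $p(S)\geq p(A)+q$ and
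\[
  c(S)\leq c(A)+D+\frac{q}{p(H\setminus A)}\,c(H\setminus A).
\]
\end{lemma}
\begin{proof}
In $G[H]$, contract $A$ to a root of cost zero and take a shortest-path tree $F$.
List the vertices of $H\setminus A$ as $v_1,\dots,v_m$ in a depth-first preorder
of $F$. Let $I_i$ be the shortest cyclic interval of this list that starts at
$v_i$ and has profit at least $q$. Let $P_i$ consist of $v_i$ and its non-root
ancestors, and put $S_i=A\cup P_i\cup I_i$. Then
\[
  p(S_i)\geq p(A)+q\qquad\text{and}\qquad
  c(S_i)\leq c(A)+D+c(I_i\setminus\{v_i\}).
\]

We claim that $S_i$ is closed under taking parents in $F$, and hence is a tree.
Suppose that $v_j\in I_i$ has a non-root parent $v_h\notin I_i$. Then $h<j$, and
the interval must start between the two, that is, $h<i\leq j$. The subtree of
$v_h$ is contiguous in the preorder, so it contains $v_i$. Hence $v_h\in P_i$.

Now choose $i$ with probability $p(v_i)/p(H\setminus A)$, and fix a vertex
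$v\in H\setminus A$. If $v\in I_i\setminus\{v_i\}$, then the cyclic interval from
$v_i$ to the predecessor of $v$ has profit less than $q$. The longest such
interval contains all these starting vertices $v_i$. Therefore
$v\in I_i\setminus\{v_i\}$ has probability at most $q/p(H\setminus A)$. So the
expected cost of $S_i$ satisfies the claimed bound, and we return the cheapest of
$S_1,\dots,S_m$.\qed
\end{proof}

A second application of Lemma~\ref{l:cut} makes the radius small.

\begin{lemma}\label{l:merge}
In polynomial time we can find a feasible tree $S$ with
\[
  c(S)\leq c(T_1)+(1+\eps)\,\alpha\,c(T_2)+2\eps\,\opt .
\]
\end{lemma}
\begin{proof}
Lemma~\ref{l:cut} for $T_2$ and $\Delta=R/\eps$ gives a set $X$ with
$(|X|-1)R\leq\eps\,c(T_2)$. Let $H$ consist of $T_1$, $T_2$, and a cheapest path
from $W$ to each vertex of $X\setminus\{r\}$. Since $W\subseteq T_1$, it follows
from~(\ref{e:pruned}) that $c(H\setminus T_1)\leq(1+\eps)\,c(T_2)$ and that $H$
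has radius $R+R/\eps\leq2\eps\,\opt$ around $T_1$. Moreover, the missing profit
is
\[
  q=k-p(T_1)=\alpha\bigl(p(T_2)-p(T_1)\bigr)\leq\alpha\,p(H\setminus T_1).
\]
Now apply Lemma~\ref{l:interval} with $A=T_1$.\qed
\end{proof}

The algorithm returns $S$ or $T_2$, whichever costs less.

\begin{proof}[of Theorem~\ref{t:main}]
Let $M=\min\{c(T_1)+\alpha\,c(T_2),\;c(T_2)\}$. Weighting the two terms by
$1-\alpha$ and $\alpha^2$ gives
\[
  \tfrac34M\leq(1-\alpha+\alpha^2)M
  \leq(1-\alpha)\bigl(c(T_1)+\alpha\,c(T_2)\bigr)+\alpha^2c(T_2)=B .
\]
By Lemmas~\ref{l:merge} and~\ref{l:two}, the output costs at most
\[
  (1+\eps)M+2\eps\,\opt
  \leq\bigl(\tfrac43(1+\eps)^2\rho+2\eps\bigr)\opt
  \leq\bigl(\tfrac43+6\eps\bigr)\rho\,\opt .
\]
It remains to rescale $\eps$ and, for planar graphs, to take $\rho=3$ from
Theorem~\ref{t:lmp}.\qed
\end{proof}

\section{Lagrangian Relaxation}\label{s:lagrange}
This is the standard bisection argument (cf.~\cite{CRW,BLS}), carried out
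directly from~(\ref{e:lmp}).

\begin{proof}[of Lemma~\ref{l:two}]
Let $L=c(V)+1$. For $\lambda\in[0,L]$, let $T^\lambda$ be the output of the LMP
algorithm with penalty $L$ on each vertex of $W$ and penalty $\lambda p(v)$ on
every other vertex $v$. Taking $S=V$ in~(\ref{e:lmp}) gives
$\pi(V\setminus T^\lambda)<L$. Hence $T^\lambda$ always contains $W$. For the
same reason $T^L$ contains every vertex of positive profit, so it is feasible.
Taking $S=T^*$, which also contains $W$, gives
\begin{equation}\label{e:lambda}
  c(T^\lambda)\leq\rho\bigl(\opt+\lambda\,(p(T^\lambda)-k)\bigr).
\end{equation}

If $T^0$ is feasible, we return it, as it costs at most $\rho\,\opt$. Otherwise
we bisect $[0,L]$, keeping an infeasible tree $T_1=T^{\lambda_1}$ at the left end
and a feasible tree $T_2=T^{\lambda_2}$ at the right end. After polynomially many
steps $\lambda_2-\lambda_1\leq\eps/p(V)$. Add~(\ref{e:lambda}) for $\lambda_1$
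and $\lambda_2$ with weights $1-\alpha$ and $\alpha$. Since
$(1-\alpha)(p(T_1)-k)=-\alpha(p(T_2)-k)$, we obtain
\[
  B\leq\rho\bigl(\opt+(\lambda_2-\lambda_1)\,\alpha\,(p(T_2)-k)\bigr)
   \leq\rho\,(\opt+\eps).
\]
The lemma follows because $\opt\geq1$.\qed
\end{proof}

\subsection{Non-planar graph classes}
We ran the LMP algorithm on the pruned graph. This is legitimate for planar
graphs and for every class closed under vertex deletion. For any other class, let
$U$ be the set of surviving vertices. Run the algorithm on the original graph,
giving each vertex outside $U$ penalty zero and a cost greater than $\rho\,c(U)$.
By~(\ref{e:lmp}) with $S=U$, the output lies in $U$. It therefore
satisfies~(\ref{e:lmp}) for $G[U]$.

\section{Beating the Factor of 4 with Planar Separators}\label{s:three}
So far we have kept all of $T_1$. In a planar graph we can instead choose between
$T_1$ and $T_2$ region by region, much as separators are used to exchange parts
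of two solutions in the analysis of local search (see, e.g.,~\cite{CDRS}). The
lower bounds of~\cite{BLS} do not apply, because they concern merging steps that
ignore planarity.

We need the separator theorem of Djidjev~\cite{Dj} in the following form. In a
planar graph with non-negative vertex weights $w$, one can find in polynomial
time a vertex set of weight $O\bigl(\sqrt{\sum_v w(v)^2}\bigr)$ whose removal
leaves no component with more than $2/3$ of the total weight.

\begin{lemma}\label{l:planar}
Let $G$ be planar and $C=c(T_1\cup T_2)$. In polynomial time we can find a
feasible tree of cost at most $B+O(\eps^2C+R/\eps^6)$.
\end{lemma}
\begin{proof}
\emph{Separating.}
Apply Lemma~\ref{l:cut} to the tree $T_1\cup T_2$ with $\Delta=\eps^6C$. As
$C\geq\opt>0$, we get $|X|\leq1+\eps^{-6}$. In $G[T_1\cup T_2]-X$, contract each
piece to a vertex whose weight is the cost of the piece. The resulting graph is
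planar and its weights are at most $\Delta$.

While some component has weight $\mu>\eps^2C$, remove from it a separator of
weight $O(\sqrt{\Delta\mu})$. Charge this to the vertices of the component, at
rate $O(\sqrt{\Delta/\mu})$ per unit of weight. The weights of the successive
components containing a given vertex decrease geometrically, so the rates charged
to it sum to $O(\sqrt{\Delta/(\eps^2C)})=O(\eps^2)$. Hence the union $Y$ of the
removed pieces costs $O(\eps^2C)$. Put $Z=X\cup Y$. Each component
$K_1,\dots,K_t$ of $G[T_1\cup T_2]-Z$ costs at most $\eps^2C$.

\emph{Choosing.}
For $x\in[0,1]^t$ let
\[
  \bar c(x)=\sum_{j=1}^t\bigl((1-x_j)\,c(T_1\cap K_j)+x_j\,c(T_2\cap K_j)\bigr),
\]
and define $\bar p(x)$ in the same way. Minimize $\bar c(x)$ subject to
$\bar p(x)\geq k-p(Z)$. The point $(\alpha,\dots,\alpha)$ satisfies this
constraint, and its value is at most $B-c(X\cap W)$ because
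$W\subseteq T_1\cap T_2$. Take an optimal extreme point $x$. It has at most one
fractional coordinate, since the cube is cut by only one constraint. Let
\[
  Q=Z\;\cup\bigcup_{j:\,x_j<1}(T_1\cap K_j)\;\cup\bigcup_{j:\,x_j>0}(T_2\cap K_j).
\]
Then $p(Q)\geq k$ and $W\subseteq T_1\cap T_2\subseteq Q$. By~(\ref{e:pruned}),
each vertex of $X\setminus W$ costs at most $R$, so
\[
  c(Q)\leq\bar c(x)+\eps^2C+c(X)+c(Y)\leq B+R|X|+O(\eps^2C).
\]

\emph{Connecting.}
Every vertex of $Q\cap K_j$ lies in some $T_i$ with $T_i\cap K_j\subseteq Q$. A
path in $T_i$ from this vertex to $r$ stays in $T_i\cap K_j$ until it meets $Z$.
Also, every piece in $Y$ is adjacent to $X$. Thus every component of $G[Q]$ meets
$X$, and there are at most $|X|$ components.

Suppose that there are at least two. As $W\subseteq Q$, we can fix for each
$v\in V$ a path from $Q$ to $v$ whose vertices outside $Q$ cost at most $R$,
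taking the trivial path if $v\in Q$. Since $G$ is connected, the paths of some
two adjacent vertices start in different components. Adding both paths to $Q$
lowers the number of components and costs at most $2R$. Fewer than $|X|$ such
steps give a tree.\qed
\end{proof}

\begin{theorem}\label{t:three}
For every fixed $\eps>0$, NW-$k$-MST and the quota problem have a polynomial-time
$(3+\eps)$-approximation on planar graphs.
\end{theorem}
\begin{proof}
Prune with $\eps^7$ in place of $\eps^2$, so that $R\leq\eps^7\opt$. Apply
Lemma~\ref{l:two} with $\rho=3$. We may assume its second outcome, where
$B\leq3(1+\eps)\opt$. Return the cheapest of $T_2$ and the trees of
Lemmas~\ref{l:merge} and~\ref{l:planar}.

If $c(T_2)\leq c(T_1)$, then $c(T_2)\leq B$. So let $c(T_1)<c(T_2)$, which
implies $c(T_1)\leq B$. If $\alpha\leq\eps$, the tree of Lemma~\ref{l:merge}
costs at most
\[
  B+\alpha\,c(T_1)+\eps\alpha\,c(T_2)+2\eps\,\opt\leq(1+2\eps)B+2\eps\,\opt .
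\]
If $\alpha>\eps$, then $C\leq2c(T_2)\leq2B/\eps$, and the tree of
Lemma~\ref{l:planar} costs at most $B+O(\eps)\opt$. In every case the cost is at
most $(3+O(\eps))\opt$, and we rescale~$\eps$.\qed
\end{proof}

\section{Conclusions and comments}
Given an LMP algorithm, the theorem of~\cite{BLS} follows from one tree-cutting
lemma used twice, a bisection, and an average over the intervals of a preorder.
The algorithm is deterministic and runs in $n^{O(1/\eps^2)}$ times a polynomial
in the input length.

The proof of Theorem~\ref{t:three} does not depend on the value $\rho=3$. Any
better LMP factor for planar graphs would therefore carry over to NW-$k$-MST, up
to an additive $\eps$.

\end{document}
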